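\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\R}{{\re}^d}
\newcommand{\Z}{{\zz}^d}
\newcommand{\mix}{{\rm mix}}
\newcommand{\unif}{{\rm unif}}
\newcommand{\Id}{{\rm Id}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pointwise Multipliers for Spaces of Dominating Mixed Smoothness by Restriction to the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorems of Nguyen and Sickel on pointwise multipliers for Sobolev and Besov spaces of dominating mixed smoothness. The algebra property and the description of all multipliers both follow, by Fubini's theorem, from one linear inequality for functions of two variables.
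\end{abstract}


\section{Introduction}

Spaces of dominating mixed smoothness are the usual setting for sparse grids, hyperbolic cross approximation and high-dimensional integration. Their behaviour under multiplication was determined by Nguyen and Sickel \cite{NS1}. Let $X$ be the Sobolev space $S^m_pW(\R)$ with $m\in\N$ and $1<p<\infty$, or the Besov space $S^r_{p,p}B(\R)$ with $1\le p\le\infty$ and either $r>1/p$ or $r=p=1$. They proved that $X$ is an algebra and that
\begin{equation}\label{goal}
M(X)=X_\unif\, ,
\end{equation}
that is, the pointwise multipliers of $X$ are the functions which belong to $X$ locally uniformly. The aim of this note is a simpler proof of these results.

For Sobolev spaces the proof in \cite{NS1} uses Littlewood--Paley theory, Nikol'skij's inequality and a vector-valued Fourier multiplier theorem. For Besov spaces it combines differences with dyadic decompositions and Peetre maximal functions. In both cases a separate localization principle leads from the algebra property to \eqref{goal}. The extensions to $S^r_{p,q}B(\R)$ in \cite{NS2} and to Triebel--Lizorkin spaces in \cite{Ng} also rely on dyadic decompositions and maximal functions. None of these tools is needed below.

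The starting point is the tensor product argument in the introduction of \cite{NS1}. It handles functions of product form, but, as explained there, the resulting bound does not survive taking sums. This obstacle disappears if we replace the bilinear map $(f,g)\mapsto f\cdot g$ by the \emph{linear} map
\[
F(x,y)\ \longmapsto\ F(x,x)\, ,
\]
which sends $f\otimes g$ to $f\cdot g$. This map acts on each pair of variables $(x_i,y_i)$ separately, and a linear inequality between $L_p$-norms can be applied to one pair after the other. So it is enough to treat one pair. Writing $\|f|X\|^p=\int\rho_f$ with a natural density $\rho_f$, we obtain in this way
\begin{equation}\label{key}
\|f\cdot g\,|X\|^p\le C_0^{\,d}\iint_{|x-y|_\infty\le R}\rho_f(x)\,\rho_g(y)\,dx\,dy\, .
\end{equation}
Dropping the condition $|x-y|_\infty\le R$ gives the algebra property. Keeping it gives \eqref{goal}.

Several ingredients are borrowed. Viewing a product as the restriction of a tensor product to the diagonal is familiar from Aronszajn's work on reproducing kernels \cite{Ar}. Traces of functions of mixed smoothness on the diagonal and on oblique planes were studied by Triebel \cite{Tr89} and by Vyb\'iral and Sickel \cite{VS}; our two-variable inequality is a local form of such a trace theorem. From \cite{NS1} we take the passage to differences of order $2m$, and the idea of estimating by a supremum in those variables in which smoothness is left over. In \cite{Ng} this supremum is controlled by an embedding theorem on slices, as it is here. An induction on $d$ for the algebra property is also suggested by the multiplication theorems for functions with values in a Banach algebra, see Amann \cite{Am} and \cite[Thm.~1.1]{KS}. The contribution of this note is the reduction of all the assertions above to one inequality on a strip in the plane.

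Section \ref{def} introduces the spaces and Section \ref{main} states the results. The complete proof for Sobolev spaces is Subsection \ref{pW}; it needs only the chain rule, the fundamental theorem of calculus, Fubini's theorem and mollification. For Besov spaces one lemma has to be exchanged, which is done in Subsection \ref{pB}. Three classical facts on differences enter there, and we include their short proofs in Subsection \ref{pT}.

\subsection*{Notation}

We write $\N_0=\N\cup\{0\}$, $[d]=\{1,\ldots,d\}$, $|x|_1=\sum_i|x_i|$, $|x|_\infty=\max_i|x_i|$ and $(f\otimes g)(x,y)=f(x)g(y)$. The norm in a space $X$ is $\|\cdot|X\|$, and $\|\cdot\|_p$ is the $L_p$-norm over the whole space. The relation $a\lesssim b$ means $a\le c\,b$ with $c$ depending only on $d,m,p,r$ and on the function $\psi$ fixed in Section \ref{main}. If $p=\infty$, sums and integrals of $p$-th powers are to be read as (essential) suprema.


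\section{Sobolev and Besov spaces of dominating mixed smoothness}\label{def}

The definitions are those used in \cite{NS1}, except that $p=1$ is admitted for Sobolev spaces.

\subsection{Sobolev spaces}

\begin{definition}
Let $m\in\N$ and $1\le p<\infty$. A function $f\in L_p(\R)$ belongs to $S^m_pW(\R)$ if $D^\alpha f\in L_p(\R)$ in the weak sense whenever $|\alpha|_\infty\le m$. The norm is $\sum_{|\alpha|_\infty\le m}\|D^\alpha f\|_p$. Requiring instead that these derivatives be bounded and continuous, and using $\|\cdot\|_\infty$, we get the space $C^m_\mix(\R)$.
\end{definition}

\subsection{Besov spaces}

For a function of one variable let $\Delta_hu(t)=u(t+h)-u(t)$, and let $\Delta_h^m$ be the $m$-th power of $\Delta_h$. An additional index $i$ means that an operator acts in the $i$-th variable. For $e\subset[d]$ put
\[
\Delta_h^{m,e}:=\prod_{i\in e}\Delta^m_{h_i,i}\, ,\qquad
\omega_m^e(f,2^{-k})_p:=\sup_{|h_i|<2^{-k_i},\ i\in e}\|\Delta_h^{m,e}f\|_p\, ,\qquad k\in\N_0^e\, .
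\]
For $e=\emptyset$ these are $\Id$ and $\|f\|_p$, respectively.

\begin{definition}
Let $1\le p\le\infty$, $r>0$, and let $m$ be the smallest integer greater than $r$. The space $S^r_{p,p}B(\R)$ consists of the functions $f\in L_p(\R)$ with finite norm
\begin{equation}\label{modnorm}
\sum_{e\subset[d]}\Big(\sum_{k\in\N_0^e}2^{r|k|_1p}\,\omega_m^e(f,2^{-k})_p^p\Big)^{1/p}.
\end{equation}
\end{definition}

The next three lemmas are classical and are needed only for Besov spaces. The first replaces the moduli of smoothness by integrals, cf.\ \cite{Ul} and \cite[Ch.~6]{DL}.

\begin{lemma}\label{int}
For $f\in L_p(\R)$ the expression \eqref{modnorm} is equivalent to
\[
\Big(\sum_{e\subset[d]}\int_{(0,1)^e}\|\Delta_h^{m,e}f\|_p^p\prod_{i\in e}h_i^{-rp}\,\frac{dh_i}{h_i}\Big)^{1/p}.
\]
\end{lemma}

The other two concern functions of one variable. They are Marchaud's inequality in integrated form and the embedding of $B^r_{p,p}$ into $L_\infty$ on an interval, cf.\ \cite[Ch.~2]{DL} and \cite{BIN}.

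\begin{lemma}\label{march}
Put $|u|_n:=\big(\int_0^1h^{-rp}\,\|\Delta_h^nu\|_p^p\,\frac{dh}{h}\big)^{1/p}$. Then $|u|_m\lesssim\|u\|_p+|u|_{2m}$ for all $u\in L_p(\re)$.
\end{lemma}

\begin{lemma}\label{emb}
Let $r>1/p$ or $r=p=1$. Then, for all continuous $v$ and all $a\in\re$,
\[
|v(a)|^p\lesssim\int_a^{a+2m}\Big(|v(t)|^p+\int_0^1h^{-rp}\,|\Delta_h^mv(t)|^p\,\frac{dh}{h}\Big)\,dt\, .
\]
\end{lemma}

\subsection{A common form of the norms}\label{common}

To each of the two scales we attach a measure space $(\Lambda,\nu)$ and operators $A_\lambda$, $\lambda\in\Lambda$, on functions of one variable.
\begin{itemize}
\item[(W)] For $X=S^m_pW(\R)$ let $\Lambda=\{0,\ldots,m\}$, let $\nu$ be the counting measure, and $A_\lambda=(d/dt)^\lambda$.
\item[(B)] For $X=S^r_{p,p}B(\R)$ let $\Lambda=[0,1)$, let $\nu$ be the unit mass at $0$ plus $dh/h$ on $(0,1)$, and $A_0=\Id$, $A_h=h^{-r}\Delta_h^m$.
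\end{itemize}
For a function $f$ of any number $n$ of variables we define the density
\[
\rho_f(x):=\int_{\Lambda^n}|A_{\lambda_1,1}\cdots A_{\lambda_n,n}f(x)|^p\,d\nu(\lambda_1)\cdots d\nu(\lambda_n)\, ,\qquad x\in\re^n.
\]
In case (W) this is just $\sum_{|\alpha|_\infty\le m}|D^\alpha f(x)|^p$. From now on $X$ carries the norm
\[
\|f|X\|:=\Big(\int_{\R}\rho_f(x)\,dx\Big)^{1/p}.
\]
It is equivalent to the original one: obviously in case (W), and by Lemma \ref{int} in case (B). The space $X$ is complete, contains $C_0^\infty(\R)$, and has a translation invariant norm. Moreover,
\begin{equation}\label{cross}
\rho_{f\otimes g}(x,y)=\rho_f(x)\,\rho_g(y)\, .
\end{equation}


\section{Main results}\label{main}

Let $X$ be one of the spaces above. By $M(X)$ we denote the set of functions $f$ with $f\cdot g\in X$ for every $g\in X$. For such $f$ the operator $g\mapsto f\cdot g$ is bounded, by the closed graph theorem, and $\|f|M(X)\|$ is its norm. The space $X$ is a \emph{multiplication algebra} if $X\subset M(X)$.

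Fix a non-negative $\psi\in C_0^\infty(\R)$ whose translates $\psi_\mu:=\psi(\cdot-\mu)$, $\mu\in\Z$, add up to $1$.

\begin{definition}
The space $X_\unif$ consists of all $f$ such that $\varphi f\in X$ for each $\varphi\in C_0^\infty(\R)$ and
\[
\|f|X_\unif\|:=\sup_{\mu\in\Z}\|\psi_\mu f\,|X\|<\infty\, .
\]
\end{definition}

\subsection{Pointwise multipliers for Sobolev spaces}\label{main1}

\begin{theorem}\label{thmW}
Let $d,m\in\N$.\\
{\rm (i)} For $1\le p<\infty$ the space $S^m_pW(\R)$ is a multiplication algebra, and
\[
M(S^m_pW(\R))=S^m_pW(\R)_\unif
\]
with equivalent norms.\\
{\rm (ii)} The space $C^m_\mix(\R)$ is a multiplication algebra, and $M(C^m_\mix(\R))=C^m_\mix(\R)$ with equivalent norms.
\end{theorem}

\begin{remark}\rm
For $p>1$ this is the main theorem of \cite{NS1} together with the algebra property (Theorems 3.8, 3.1 and 3.4 of the arXiv version). The range $1\le p<\infty$ is recorded in \cite{Ng}, with an additional reference that we have not seen, so no novelty is claimed for $p=1$. The isotropic model is due to Strichartz \cite{St}; see also \cite{MS}.
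\end{remark}

\subsection{Pointwise multipliers for Besov spaces}\label{main2}

\begin{theorem}\label{thmB}
Let $d\in\N$, $1\le p\le\infty$ and $r>0$. The space $S^r_{p,p}B(\R)$ is a multiplication algebra precisely when $r>1/p$ or $r=p=1$. In these cases
\[
M(S^r_{p,p}B(\R))=S^r_{p,p}B(\R)_\unif
\]
with equivalent norms.
\end{theorem}

\begin{remark}\rm
(i) These are Theorems 3.10 and 3.12 of \cite{NS1}. The counterexamples to Moser-type inequalities in that paper are a separate matter, which we do not treat.\\
(ii) Let $X$ be one of the algebras above and let $X(\Omega)$ be the space of restrictions to $\Omega=[0,1]^d$, with the quotient norm. Multiplying extensions shows that $X(\Omega)$ is an algebra. As it contains the constant $1$, we get $M(X(\Omega))=X(\Omega)$.
\end{remark}


\section{Proofs}\label{proofs}

Throughout we put $R:=4m$ and $\Sigma_a:=\{(x,y)\in\R\times\R:\ |x-y|_\infty\le a\}$.

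\subsection{Proof of the results in Subsection \ref{main1}}\label{pW}

We begin with one pair of variables.

\begin{lemma}\label{twoW}
In case {\rm (W)} there is a constant $C_0$ such that, for every $F\in C^\infty(\re^2)$ and $u(s):=F(s,s)$,
\begin{equation}\label{two}
\int_\re\rho_u(s)\,ds\le C_0\iint_{|s-t|\le R}\rho_F(s,t)\,ds\,dt\, .
\end{equation}
\end{lemma}

\begin{proof}
For $k\le m$ the chain rule gives $u^{(k)}(s)=\sum_{i+j=k}\binom ki(\partial_1^i\partial_2^jF)(s,s)$. In each term one of $i,j$ is less than $m$. By symmetry let it be $j$. The fundamental theorem of calculus gives $|v(s)|\le\int_s^{s+1}(|v|+|v'|)\,dt$ for smooth $v$. With $v=\partial_1^i\partial_2^jF(s,\cdot)$ and H\"older's inequality we obtain
\[
|\partial_1^i\partial_2^jF(s,s)|^p\le2^{p-1}\int_s^{s+1}\rho_F(s,t)\,dt\, .
\]
Now integrate over $s$.
\end{proof}

\begin{lemma}\label{many}
Suppose that \eqref{two} holds for all smooth functions on $\re^2$. Then, for every $F\in C^\infty(\R\times\R)$ and $u(x):=F(x,x)$,
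\[
\int_{\R}\rho_u\le C_0^{\,d}\int_{\Sigma_R}\rho_F\, .
\]
\end{lemma}

\begin{proof}
For $0\le k\le d$ let $F_k$ be the function of $(x,y_1,\ldots,y_k)$ obtained from $F$ by setting $y_i=x_i$ for all $i>k$. Let $I_k$ be the integral of $\rho_{F_k}$ over the set where $|x_i-y_i|\le R$ for all $i\le k$. Since $F_0=u$ and $F_d=F$, it suffices to show $I_{k-1}\le C_0I_k$.

Apply to $F_k$ an operator $A_\lambda$ in each variable other than $x_k,y_k$, and then freeze these variables. This produces a smooth function of $(x_k,y_k)$. Its restriction to $y_k=x_k$ is what the same procedure produces from $F_{k-1}$. Apply \eqref{two} to it, and integrate over the parameters $\lambda$ and over the frozen variables, subject to $|x_i-y_i|\le R$ for $i<k$. By Fubini's theorem the result is $I_{k-1}\le C_0I_k$.
\end{proof}

For smooth $f,g$ the choice $F=f\otimes g$ now yields \eqref{key}, in view of \eqref{cross}.

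\medskip\noindent
{\bf Proof of Theorem \ref{thmW}.} Steps 1--3 prove (i), with $X=S^m_pW(\R)$.

\smallskip\noindent
{\it Step 1.} For $f$ in $X$ or in $X_\unif$ put
\[
[f]:=\sup_{y\in\R}\Big(\int_{|x-y|_\infty\le R+1}\rho_f(x)\,dx\Big)^{1/p}.
\]
The integral depends only on the values of $f$ in a cube of fixed size centred at $y$. On this cube $f$ is the sum of a bounded number of the functions $\psi_\mu f$. Hence
\begin{equation}\label{bracket}
[f]\le\|f|X\|\qquad\text{and}\qquad[f]\lesssim\|f|X_\unif\|\, ,
\end{equation}
the first inequality being trivial.

\smallskip\noindent
{\it Step 2.} Let $f$ be as in Step 1 and $g\in X$. We claim that $f\cdot g\in X$ and
\begin{equation}\label{prod}
\|f\cdot g\,|X\|\le C_0^{\,d/p}\,[f]\,\|g|X\|\, .
\end{equation}
For $F=f\otimes g$, integrating \eqref{cross} first in $x$ gives
\[
\int_{\Sigma_{R+1}}\rho_F\le[f]^p\,\|g|X\|^p<\infty\, .
\]
Let $f_\varepsilon,g_\varepsilon$ be mollifications by a non-negative kernel supported in $|x|_\infty\le\varepsilon\le1/2$. Then $F_\varepsilon:=f_\varepsilon\otimes g_\varepsilon$ is a mollification of $F$. The operators $A_\lambda$ commute with convolutions, so the usual $L_p$-properties of mollifiers give
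\begin{equation}\label{moll}
\int_{\Sigma_R}\rho_{F_\varepsilon}\le\int_{\Sigma_{R+1}}\rho_F
\qquad\text{and}\qquad
\lim_{\varepsilon\to0}\int_{\Sigma_R}\rho_{F_\varepsilon-F}=0\, .
\end{equation}
By Lemma \ref{many}, applied to $F_\varepsilon$ and to $F_\varepsilon-F_\delta$, the products $f_\varepsilon g_\varepsilon$ are bounded in $X$ by the right-hand side of \eqref{prod} and are Cauchy in $X$ as $\varepsilon\to0$. They converge to $f\cdot g$ almost everywhere, and the claim follows.

\smallskip\noindent
{\it Step 3.} By \eqref{bracket} and \eqref{prod}, $X$ is an algebra and $X_\unif$ is continuously embedded into $M(X)$. Conversely, let $f\in M(X)$. Then $\varphi f\in X$ for all $\varphi\in C_0^\infty(\R)$, and translation invariance gives $\|\psi_\mu f|X\|\le\|f|M(X)\|\,\|\psi|X\|$ for all $\mu$. This proves (i).

\smallskip\noindent
{\it Step 4.} Let $X=C^m_\mix(\R)$. The Leibniz rule gives $\|f\cdot g|X\|\le2^{md}\|f|X\|\,\|g|X\|$. Since the constant $1$ has norm one in $X$, every multiplier $f$ lies in $X$ and satisfies $\|f|X\|\le\|f|M(X)\|$. This proves (ii). \qed

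\subsection{Proof of the results in Subsection \ref{main2}}\label{pB}

Only Lemma \ref{twoW} has to be replaced.

\begin{lemma}\label{twoB}
Inequality \eqref{two} also holds in case {\rm (B)}, provided that $r>1/p$ or $r=p=1$.
\end{lemma}

\begin{proof}
Fix $h\in(0,1)$ and let $T_1,T_2$ be the translations by $h$ in the two variables. Then $\Delta_h^{2m}u$ is the restriction of $(T_1T_2-\Id)^{2m}F$ to the diagonal, and
\[
T_1T_2-\Id=(T_1-\Id)\,T_2+(T_2-\Id)\, .
\]
Every term in the binomial expansion of the $2m$-th power contains the factor $(T_1-\Id)^m$ or the factor $(T_2-\Id)^m$. Hence $h^{-r}\Delta_h^{2m}u(s)$ is a linear combination, with coefficients depending only on $m$, of the terms
\[
(A_{h,1}F)(s+ih,s+jh)\quad\text{and}\quad(A_{h,2}F)(s+ih,s+jh)\, ,\qquad0\le i,j\le2m\, .
\]
By symmetry we consider the first kind. We substitute $s$ for $s+ih$ and apply Lemma \ref{emb} to $v=A_{h,1}F(s,\cdot)$ at the point $a=s+(j-i)h$. Since $[a,a+2m]\subset[s-R,s+R]$, we get
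\[
\int_\re|(A_{h,1}F)(s+ih,s+jh)|^p\,ds\lesssim\iint_{|s-t|\le R}\int_\Lambda|A_{h,1}A_{\lambda,2}F(s,t)|^p\,d\nu(\lambda)\,ds\,dt\, .
\]
Integration against $dh/h$ shows that $|u|_{2m}^p\lesssim\iint_{|s-t|\le R}\rho_F$. The same estimate with $h=0$, where $A_0=\Id$, gives this bound for $\|u\|_p^p$. Since $\int\rho_u=\|u\|_p^p+|u|_m^p$, Lemma \ref{march} finishes the proof.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thmB}.} {\it Step 1.} Let $r>1/p$ or $r=p=1$, and $X=S^r_{p,p}B(\R)$. Lemma \ref{many} and Steps 1--3 of the preceding proof were written for both cases of Subsection \ref{common}. Together with Lemma \ref{twoB} they show that $X$ is an algebra and that $M(X)=X_\unif$.

For $p=\infty$ the limit in \eqref{moll} is not available, but the inequality there still bounds $\|f_\varepsilon g_\varepsilon|X\|$ by a constant times $[f]\,\|g|X\|$. Each mixed difference of $f_\varepsilon g_\varepsilon$ converges almost everywhere to the same difference of $f\cdot g$. So $f\cdot g$ inherits this bound, which is \eqref{prod}.

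\smallskip\noindent
{\it Step 2.} For the necessity we reduce to $d=1$, as in \cite{NS1}. We use the following classical theorem: if $1\le p\le\infty$, $r>0$ and $B^r_{p,p}(\re)=S^r_{p,p}B(\re)$ is a multiplication algebra, then $r>1/p$ or $r=p=1$; see \cite[Thm.~2.8.3]{Tr83} or \cite[Thm.~4.6.4/1]{RS}. Now let $d>1$ and let $X$ be an algebra. Take $u,v\in B^r_{p,p}(\re)$ and $0\ne\chi\in C_0^\infty(\re^{d-1})$. By \eqref{cross} the functions $u\otimes\chi$ and $v\otimes\chi$ lie in $X$, hence so does $(uv)\otimes\chi^2$. Using \eqref{cross} again we find $uv\in B^r_{p,p}(\re)$, and the quoted theorem applies. \qed

\subsection{Proof of the lemmas in Section \ref{def}}\label{pT}

The following arguments are standard. They are included so that the positive results depend on no quoted estimate.

\medskip\noindent
{\bf Proof of Lemma \ref{int}.} Splitting $(0,1)^e$ into the boxes $2^{-k_i-1}\le h_i<2^{-k_i}$, $i\in e$, we bound the integral expression by a multiple of \eqref{modnorm}. For the converse consider differences and translations $\tau_h$ in one fixed direction. Expanding both sides into translations one checks
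\[
\sum_{j=0}^m(-1)^j\binom mj\Delta^m_{h+js}=\sum_{j=1}^m(-1)^j\binom mj\tau_{jh}\,\Delta^m_{js}\, .
\]
The first term on the left is $\Delta_h^m$. Let $0<h\le t$. Taking norms and averaging over $0<s<t$ gives
\[
\|\Delta_{\pm h}^mf\|_p\lesssim\frac1t\int_0^{(m+1)t}\|\Delta_s^mf\|_p\,ds\lesssim\frac1t\int_0^t\|\Delta_s^mf\|_p\,ds\, ,
\]
where the last step uses $\|\Delta^m_{ns}f\|_p\le n^m\|\Delta_s^mf\|_p$ with $n=m+1$. We apply this in each direction $i\in e$ and use H\"older's inequality to obtain
\[
\omega_m^e(f,2^{-k})_p^p\lesssim2^{|k|_1}\int_{0<h_i<2^{-k_i},\ i\in e}\|\Delta_h^{m,e}f\|_p^p\,dh\, .
\]
It remains to multiply by $2^{r|k|_1p}$ and to sum over $k$, using $\sum_{2^{-k_i}>h_i}2^{k_i(rp+1)}\lesssim h_i^{-rp-1}$. If $p=\infty$, insert $\|\Delta_h^{m,e}f\|_\infty\lesssim\prod_{i\in e}h_i^r$ into the averages instead. \qed

\medskip\noindent
{\bf Proof of Lemma \ref{march}.} Let $m\le n<2m$. The polynomial $2^n(z-1)^n-(z^2-1)^n$ is divisible by $(z-1)^{n+1}$. Therefore
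\[
\|\Delta_h^nu\|_p\le2^{-n}\|\Delta_{2h}^nu\|_p+c\,\|\Delta_h^{n+1}u\|_p\, .
\]
Let $J_\varepsilon<\infty$ be defined like $|u|_n$, but with integration over $(\varepsilon,1)$. It follows that
\[
J_\varepsilon\le2^{r-n}\big(J_\varepsilon+c'\|u\|_p\big)+c\,|u|_{n+1}\, .
\]
As $r<n$, letting $\varepsilon\to0$ gives $|u|_n\lesssim\|u\|_p+|u|_{n+1}$. Now iterate from $n=m$ to $n=2m-1$. \qed

\medskip\noindent
{\bf Proof of Lemma \ref{emb}.} We may take $a=0$. We average twice, as in the integral representations of \cite{BIN}. For $0<t\le1$ consider the Steklov means
\[
S_tv(x):=v(x)-\frac{(-1)^m}{t}\int_0^t\Delta_h^mv(x)\,dh=\sum_{j=1}^m(-1)^{j+1}\binom mj\frac1{jt}\int_x^{x+jt}v(\xi)\,d\xi\, .
\]
These operators commute, $S_t^2v(0)\to v(0)$ as $t\to0$, and $|S_tw(x)|\lesssim t^{-1/p}\,\|w|L_p(x,x+m)\|$. In particular $|S_1^2v(0)|\lesssim\|v|L_p(0,2m)\|$. From $S_{t/2}^2-S_t^2=(S_{t/2}+S_t)(S_{t/2}-S_t)$ and the first formula for $S_t$ we get
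\[
|S_{t/2}^2v(0)-S_t^2v(0)|\lesssim t^{-1-1/p}\int_0^t\|\Delta_h^mv\,|L_p(0,m)\|\,dh\, .
\]
Summation over $t=2^{-k}$, $k\in\N_0$, yields
\[
|v(0)|\lesssim\|v|L_p(0,2m)\|+\int_0^1h^{r-1/p}\,\|h^{-r}\Delta_h^mv\,|L_p(0,m)\|\,\frac{dh}h\, .
\]
Our assumption on $r$ and $p$ says that $h^{r-1/p}$ belongs to $L_{p'}((0,1),dh/h)$, where $1/p+1/p'=1$. H\"older's inequality completes the proof. \qed


\begin{thebibliography}{99}

\bibitem{Am} H.~Amann, Multiplication in Sobolev and Besov spaces. In: \emph{Nonlinear Analysis}, Scuola Norm. Sup., Pisa, 1991, 27--50.

\bibitem{Ar} N.~Aronszajn, Theory of reproducing kernels. \emph{Trans. Amer. Math. Soc.} 68 (1950), 337--404.

\bibitem{BIN} O.V.~Besov, V.P.~Il'in and S.M.~Nikol'skij, \emph{Integral Representations of Functions and Imbedding Theorems}, I, II. Winston, Washington, 1978/79.

\bibitem{DL} R.A.~DeVore and G.G.~Lorentz, \emph{Constructive Approximation}. Springer, Berlin, 1993.

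\bibitem{KS} M.~K\"ohne and J.~Saal, Multiplication in vector-valued anisotropic function spaces and applications to non-linear partial differential equations. arXiv:1708.08593.

\bibitem{MS} V.G.~Maz'ya and T.O.~Shaposhnikova, \emph{Theory of Sobolev Multipliers}. Springer, Berlin, 2009.

\bibitem{Ng} V.K.~Nguyen, Triebel--Lizorkin spaces of dominating mixed smoothness are algebras with respect to pointwise multiplication. arXiv:2610.26415.

\bibitem{NS1} V.K.~Nguyen and W.~Sickel, Pointwise multipliers for Sobolev and Besov spaces of dominating mixed smoothness. arXiv:1608.03414.

\bibitem{NS2} V.K.~Nguyen and W.~Sickel, Pointwise multipliers for Besov spaces of dominating mixed smoothness -- II. arXiv:1704.08938.

\bibitem{RS} T.~Runst and W.~Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}. de Gruyter, Berlin, 1996.

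\bibitem{St} R.S.~Strichartz, Multipliers on fractional Sobolev spaces. \emph{J. Math. Mech.} 16 (1967), 1031--1060.

\bibitem{Tr83} H.~Triebel, \emph{Theory of Function Spaces}. Birkh\"auser, Basel, 1983.

\bibitem{Tr89} H.~Triebel, A diagonal embedding theorem for function spaces with dominating mixed smoothness properties. \emph{Banach Center Publ.} 22 (1989), 475--486.

\bibitem{Ul} T.~Ullrich, Function spaces with dominating mixed smoothness. Characterization by differences. Jenaer Schriften zur Mathematik und Informatik, 2006.

\bibitem{VS} J.~Vyb\'iral and W.~Sickel, Traces of functions with a dominating mixed derivative in $\re^3$. \emph{Czechoslovak Math. J.} 57 (2007), 1239--1273.

\end{thebibliography}

\end{document}
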